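\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, times, enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defi}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{rmk}[proposition]{Remark}
\newtheorem{ex}[proposition]{Example}

\newcommand{\ct}[1]{\mathcal{#1}}
\newcommand{\tn}{\otimes}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Sign-Free Topological Orders as Modular Extensions of Symmetric Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A topological order has an intrinsic sign problem if no choice of variables removes the exponential cancellations from its path integral. We determine when this happens, for path integrals which realise the mapping class group action on a surface of large genus $g$. The answer follows from a gap theorem for the quantum representations of a unitary modular category $\ct{C}$. If $\ct{C}$ has a fusion subcategory equal to its own centraliser, then these representations are monomial in every genus. Otherwise, for large $g$, every invariant spanning set of lines has at least $2^{cg^{2}}$ elements, and the order $g^{2}$ is optimal. Consequently, the sign problem can be removed using $o(g^{2})$ spins exactly when $\ct{C}$ is a minimal modular extension of a symmetric category. We allow complex weights and arbitrary changes of basis. The resulting class contains the twisted quantum doubles, and also non-integral theories such as the doubled Ising theory.
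\end{abstract}

\begin{footnotesize}2020 \textit{Mathematics Subject Classification}: 18M20, 57K16, 57K20, 81T45
\end{footnotesize}

\section{Introduction}\label{SInt}
Quantum Monte Carlo methods write a partition function as a sum of weights $W(p)$ over paths $p$ of classical configurations, and sample the paths with probability proportional to $|W(p)|$. Their cost is governed by the \emph{average sign}
\begin{equation}\label{ESign}
\Big|\sum_{p}W(p)\Big|\ \Big/\ \sum_{p}|W(p)|,
\end{equation}
and one speaks of a \emph{sign problem} when this ratio decays exponentially. The ratio depends on the chosen variables. Hastings \cite{Has} and Ringel and Kovrizhin \cite{RK} began the study of phases whose sign problem is \emph{intrinsic}, in that it survives every such choice. Two-dimensional bosonic topological orders are described by unitary modular categories, so the problem is to decide which of these categories have an intrinsic sign problem.

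The best-known obstructions concern \emph{stoquastic} models, whose weights are all non-negative. Hastings excluded the double semion theory, for commuting Hamiltonians. Smith, Golan and Ringel \cite{SGR,GSR} found necessary conditions on the twists by studying a Dehn twist of the torus, and Seo, You, Kim and Cho \cite{SYKC} gave a criterion in terms of higher Gauss sums. Two things separate these results from a classification:
\begin{enumerate}[(A)]
\item They are necessary conditions, which only involve the modular data.
\item Negative weights need not make \eqref{ESign} decay. Indeed, Shackleton \cite{Sha} showed that all twisted quantum doubles, the double semion theory among them, can be simulated without a sign problem.
\end{enumerate}
In view of (B), one needs an obstruction to the absence of exponential cancellation, rather than to positivity, and one needs to know which theories escape it. We answer both questions for path integrals which, like those of \cite{SGR}, may contain Dehn twists, but on surfaces of arbitrary genus. The precise setting is Definition \ref{DReal}.

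Let $V_{g}$ be the quantum representation of the genus $g$ mapping class group attached to a unitary modular category $\ct{C}$, and let $\ell_{g}$ be the least size of an invariant set of lines spanning $V_{g}$. In Lemma \ref{LLines}, we show that a sign-free path integral on a set $B$ of configurations forces $\ell_{g}\leq |B|^{2}$. Our main result, Theorem \ref{TGap} together with Proposition \ref{PMon}, is the dichotomy
$$\ell_{g}=\dim V_{g}\ \text{ for all } g,\qquad\text{or}\qquad \ell_{g}\geq 2^{cg^{2}}\ \text{ for some $c>0$ and all large } g.$$
The first case occurs exactly when $\ct{C}$ has a fusion subcategory which equals its own centraliser. These categories are the minimal modular extensions of symmetric categories, which describe gauged invertible phases of bosons or fermions \cite{LKW}. The usual lattice models have $O(g)$ spins. Hence, for every other $\ct{C}$, the sign problem in large genus survives any change of basis, local or not, and the addition of $o(g^{2})$ auxiliary spins, Theorem \ref{TMain}.

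Monomial bases were already known for twisted quantum doubles \cite{FQ,Gus}, and for $SU(2)$ at level $2$ through the decomposition by spin structures \cite{BHMV}. Proposition \ref{PMon} treats these cases uniformly. To our knowledge, the converse and the quadratic lower bound are new. Their proof adapts the entropy increment, or pinning, argument of \cite{Mon,RT} to orbits of normal subgroups. The scope of the physical conclusions is discussed in Remark \ref{RScope}.

\section{Preliminaries}\label{SPre}
We refer to \cite{EGNO} for fusion categories, and to \cite{Tur,BK} for the Reshetikhin--Turaev theory of a modular category.

\textbf{Notation.} We fix a unitary modular category $\ct{C}$, with braiding $c$ and set of simple objects $\Irr(\ct{C})$. We write $d_{a}>0$ and $\theta_{a}$ for the dimension and twist of $a\in\Irr(\ct{C})$, and $D=(\sum_{a}d_{a}^{2})^{1/2}$. The closed oriented surface of genus $g\geq 1$ is $\Sigma_{g}$, and its mapping class group is $\Mod_{g}$. We put $[k]=\{1,\ldots,k\}$. Logarithms have base $2$. For a matrix $t$, we denote by $|t|$ the matrix of absolute values of its entries.

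\subsection{Symmetric Subcategories}\label{SSym}
Two objects $a,b$ \emph{centralise} each other if $c_{b,a}c_{a,b}=\id_{a\tn b}$. This condition is unchanged if either object is replaced by its dual. For simple $a$ and $b$, put
$$\lambda(a,b)=\frac{\tr(c_{b,a}c_{a,b})}{d_{a}d_{b}}.$$
Since the braiding is unitary, $|\lambda(a,b)|\leq 1$, and $\lambda(a,b)=1$ iff $a$ and $b$ centralise each other.

The centraliser $\ct{E}'$ of a fusion subcategory $\ct{E}$ satisfies $\dim\ct{E}\cdot\dim\ct{E}'=D^{2}$ \cite{Mug}. Hence a symmetric subcategory, i.e.\ one with $\ct{E}\subseteq\ct{E}'$, has dimension at most $D$, with equality iff $\ct{E}=\ct{E}'$. In the latter case $\ct{C}$ is called a \emph{minimal modular extension} of $\ct{E}$. By Deligne's theorem \cite{Del}, every symmetric fusion category is of the form $\Rep(G,z)$. Here $G$ is a finite group, and $z$ is a central element with $z^{2}=1$, whose $(-1)$-eigenspaces are treated as odd.

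Call $x\in\Irr(\ct{C})^{n}$ \emph{commuting} if $x_{i}$ centralises $x_{j}$ whenever $i\neq j$, and let
$$z_{n}=\sum_{x\ \text{commuting}}d_{x_{1}}^{2}\cdots d_{x_{n}}^{2}.$$

\begin{lemma}\label{LCount} If $\ct{C}$ has no fusion subcategory with $\ct{E}=\ct{E}'$, then $z_{n}/D^{n}\rightarrow 0$.
\end{lemma}
\begin{proof} Let $e<D$ be the largest dimension of a symmetric subcategory, and let $r=|\Irr(\ct{C})|$. In a commuting tuple, the labels which occur at least twice centralise each other and themselves. They therefore lie in one of the at most $2^{r}$ symmetric subcategories. At most $r$ positions carry other labels, so
$$z_{n}\leq 2^{r}\sum_{s\leq r}\binom{n}{s}D^{2s}e^{n-s}=O(n^{r}e^{n}).\qedhere$$
\end{proof}

\subsection{Quantum Representations}\label{SQRep}
The Reshetikhin--Turaev theory assigns to $\Sigma_{g}$ a non-zero finite-dimensional Hilbert space $V_{g}$, with a projective unitary action of $\Mod_{g}$. Let $\alpha_{1},\beta_{1},\ldots,\alpha_{g},\beta_{g}$ be the standard curves, so that $\alpha_{i}$ meets $\beta_{i}$ once and all other pairs are disjoint. We use the following standard properties.
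\begin{enumerate}[(T1)]
\item An oriented simple closed curve $\gamma$ gives orthogonal projections $P_{a}(\gamma)$, for $a\in\Irr(\ct{C})$, with sum $1$. They are natural under mapping classes and commute for disjoint curves. The Dehn twist about $\gamma$ is represented by $T_{\gamma}=\sum_{a}\theta_{a}P_{a}(\gamma)$. The projection $\Pi(\gamma)=P_{\un}(\gamma)$ does not depend on the orientation.
\item Cutting along the boundary of a subsurface $S$ decomposes $V_{g}$ as an orthogonal sum, over boundary labels, of tensor products of the spaces of $S$ and of its complement. The operators of curves in $S$ act on the first factor. The spaces of a holed sphere are morphism spaces of $\ct{C}$, with a positive multiple of the trace inner product.
\item The space $V_{g}$ is the skein module of the handlebody in which the $\alpha_{i}$ bound discs. Colouring the curves $\beta_{i}$ by $x\in\Irr(\ct{C})^{g}$ gives orthonormal vectors $v_{x}$, with $P_{x_{i}}(\alpha_{i})v_{x}=v_{x}$. The empty skein $v$ spans the image of $\prod_{i}\Pi(\alpha_{i})$. The operator $\Pi(\beta_{i})$ adds the curve $\beta_{i}$ coloured by $D^{-2}\sum_{a}d_{a}a$.
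\end{enumerate}
Let $\Gamma$ be the group of unitaries generated by the $T_{\gamma}$. Every mapping class is represented by an element of $\Gamma$. We abbreviate $\Pi_{i}=\Pi(\alpha_{i})$, and for $I\subseteq[g]$ we define
\begin{equation}\label{EvI}
s_{I}=\prod_{i\in I}T_{\alpha_{i}}T_{\beta_{i}}T_{\alpha_{i}},\qquad
v_{I}=D^{|I|}\prod_{i\in I}\Pi(\beta_{i})\,v=\sum_{x\in\Irr(\ct{C})^{I}}\Big(\prod_{i\in I}\frac{d_{x_{i}}}{D}\Big)v_{x},
\end{equation}
where $x$ is extended by $\un$ outside $I$.

\begin{lemma}\label{LvI} The vector $v_{I}$ has norm $1$, is fixed by $\Pi_{j}$ for $j\notin I$, and satisfies $\langle v,v_{I}\rangle=D^{-|I|}$. Both $s_{I}v$ and $s_{I}^{-1}v$ equal $v_{I}$ up to a phase.
\end{lemma}
\begin{proof} The first sentence follows from \eqref{EvI}. The mapping class of $s_{I}$ exchanges the unoriented curves $\alpha_{i}$ and $\beta_{i}$ for $i\in I$, and fixes the other $\alpha_{j}$. Hence each of $s_{I}^{\pm1}v$ spans the image of $\prod_{i\in I}\Pi(\beta_{i})\prod_{j\notin I}\Pi_{j}$, and this image contains $v_{I}$.
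\end{proof}

\subsection{Realisations and the Sign Problem}\label{SReal}
For each $g$, fix a generating set of $\Mod_{g}$ which is closed under inverses. A word in the generators is \emph{null} if its product is the identity.

\begin{defi}\label{DReal} A \emph{realisation} of $\ct{C}$ in genus $g$ consists of a finite set $B$, a linear embedding $V_{g}\subseteq\CC^{B}$, and a complex $B\times B$ matrix $t_{s}$ for each generator $s$, such that $t_{s}$ preserves $V_{g}$ and restricts to a unitary operator on $V_{g}$ representing $s$. For a word $w=s_{1}\ldots s_{r}$, put
$$t_{w}=t_{s_{1}}\cdots t_{s_{r}},\qquad |t|_{w}=|t_{s_{1}}|\cdots|t_{s_{r}}|.$$
The realisation is \emph{sign-free} if $|t|_{w}$ has spectral radius at most $1$ for every null word $w$.
\end{defi}

Here $B$ is the set of classical configurations, $V_{g}$ is the space of ground states, and the $t_{s}$ are transfer matrices. For a null word $w$, the trace of $t_{w}^{n}$ is a path integral on $\Sigma_{g}\times S^{1}$, with average sign $|\tr(t_{w}^{n})|/\tr(|t|_{w}^{n})$. In a sign-free realisation the denominator is at most $|B|$ for all $n$. In any other realisation it grows exponentially along a sequence of $n$, for some $w$. In physical models with ground state energy zero, the $t_{s}$ are contractions, so the numerator stays bounded.

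\begin{ex}\label{ELW} \normalfont The Levin--Wen model of a unitary fusion category $\ct{A}$, on a triangulation with $O(g)$ edges, gives a realisation of the centre $\ct{Z}(\ct{A})$ with $\log|B|=O(g)$. Its transfer matrices are products of flips \cite{KKR}. Adding auxiliary spins, or conjugating by any invertible matrix, gives further realisations. A realisation by non-negative contractions is sign-free.
\end{ex}

\section{Invariant Lines}\label{SLines}
In this section, we reduce the sign problem to a question about finite orbits in projective space.

\begin{defi}\label{DEll} Let $\ell_{g}$ be the least cardinality of a finite $\Gamma$-invariant set of lines which spans $V_{g}$. We put $\ell_{g}=\infty$ if there is no such set.
\end{defi}

\begin{lemma}\label{LLines} If $\ct{C}$ has a sign-free realisation in genus $g$ on a set $B$, then $\ell_{g}\leq|B|^{2}$.
\end{lemma}
\begin{proof} The space $V_{g}$ is a sum of at most $|B|$ irreducible $\Gamma$-modules. Let $W$ be one of them. The inner product identifies lines in $W$ with lines in $W^{*}$, so it suffices to find a line in $W^{*}$ whose orbit has at most $|B|$ elements.

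Let $\varphi_{x}\in W^{*}$ be the coordinate at $x\in B$, and let $B'=\{x\mid\varphi_{x}\neq0\}$. Define non-negative $B'\times B'$ matrices by
$$m_{s}(y,x)=|t_{s}(y,x)|\,\frac{\|\varphi_{x}\|}{\|\varphi_{y}\|},$$
and let $m_{w}$ be their product along a word $w$. On $W$ we have $\varphi_{y}t_{s}=\sum_{x\in B'}t_{s}(y,x)\varphi_{x}$. Iterating, we write $\varphi_{y}t_{w}$ as a sum over paths in $B'$. Since $\|\varphi_{y}t_{w}\|=\|\varphi_{y}\|$, the triangle inequality shows that row $y$ of $m_{w}$ has sum at least $1$. If the sum equals $1$, then $\varphi_{y}t_{w}$ is proportional to some $\varphi_{x}$, because the norm of $W^{*}$ is a Hilbert norm.

If $w$ is null, then $m_{w}(y,y)\leq|t|_{w}(y,y)\leq1$, as a diagonal entry of a non-negative matrix is bounded by its spectral radius. Write $y\rightarrow x$ if $m_{w}(y,x)>0$ for some null $w$. This relation is reflexive and transitive. Let $K$ be a minimal non-empty subset of $B'$ which is closed under it, so that $y\rightarrow x$ for all $x,y\in K$.

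Take any null word $w_{0}$. Let $m$ be the average of the $K\times K$ blocks of the $m_{w}$, over a finite set of null words which contains $w_{0}$ and makes all entries of $m$ positive. Since $K$ is closed, each power of $m$ is again an average of such blocks. Thus $\tr(m^{n})\leq|K|$ for all $n$, and the Perron eigenvalue of $m$ is at most $1$. This eigenvalue is an average of the row sums of $m$ with positive weights, so all of these sums equal $1$. Hence the rows of $m_{w_{0}}$ indexed by $K$ have sum $1$.

Finally, fix $y\in K$ and let $w$ be any word. The sum of row $y$ of $m_{w}$ is at most that of $m_{w}m_{w^{-1}}$, which is $1$. Therefore the orbit of $\CC\varphi_{y}$ lies in $\{\CC\varphi_{x}\mid x\in B'\}$.
\end{proof}

Given a finite invariant spanning set of lines $\ct{L}$, let $U=\bigoplus_{l\in\ct{L}}l$ be their external orthogonal sum, with its natural unitary action of $\Gamma$. For $F\subseteq\ct{L}$, let $Q_{F}$ be the projection onto the summands in $F$. These projections commute with each other, and $uQ_{F}u^{-1}=Q_{uF}$ for $u\in\Gamma$.

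\begin{lemma}\label{LEmbed} There is a $\Gamma$-equivariant isometry $V_{g}\rightarrow U$. If $O\subseteq\ct{L}$ is an orbit of a subgroup $K\leq\Gamma$, then the $K$-fixed vectors in $Q_{O}U$ form a space of dimension at most $1$.
\end{lemma}
\begin{proof} The summation map $\sigma:U\rightarrow V_{g}$ is equivariant and surjective, so $\sigma^{*}(\sigma\sigma^{*})^{-1/2}$ is an equivariant isometry. A $K$-fixed vector supported on $O$ is determined by any one of its components.
\end{proof}

\begin{ex}\label{EPointed} \normalfont Let $\ct{C}$ be pointed, with $N$ simple objects. The lines $\CC v_{x}$ span $V_{g}$, and they are the joint eigenspaces of the loop operators along the $\alpha_{i}$. Up to a scalar, a loop operator with a given simple colour only depends on the class of the loop in $H_{1}(\Sigma_{g};\mathbb{Z}/N)$. This set of $N^{g}$ lines therefore has at most $N^{2g^{2}}$ translates, and $\ell_{g}\leq N^{2g^{2}+g}$.
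\end{ex}

\section{From Invariant Lines to Symmetric Subcategories}\label{SGap}
In this section, we prove the lower bound on $\ell_{g}$. We estimate, from above and from below, the part of $v_{I}$ which is fixed when the handles in $I$ are braided around each other.

\textbf{Notation.} Put $k=\lfloor g/2\rfloor$, and let $\Gamma_{0}$ be the group of elements of $\Gamma$ which commute with $\Pi_{1},\ldots,\Pi_{k}$. For $i\in[k]$ and $J\subseteq[k]$, define
$$K_{i}=\{u\in\Gamma_{0}\mid u\Pi_{i}=\Pi_{i}\},\qquad K_{J}=\prod_{j\in J}K_{j}.$$
These are normal subgroups of $\Gamma_{0}$. For $I\subseteq[k]$, let $L_{I}$ be the group generated by the intersections $K_{i}\cap K_{j}$, for distinct $i,j\in I$. Let $R_{I}$ denote the orthogonal projection onto the $L_{I}$-fixed vectors, in any unitary representation of $\Gamma$. All of the groups $K_{J}$ and $L_{I}$ fix $v$. By Lemma \ref{LvI}, the group $K_{J}$ also fixes $v_{I}$ when $I\cap J=\emptyset$.

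\subsection{Braiding over a Handle}\label{SBraid}
The handles with index greater than $k$ provide many elements of $K_{i}\cap K_{j}$.

\begin{lemma}\label{LBraid} Let $i,j\in[k]$ be distinct and let $k<t\leq g$. There is an element $u_{t}\in K_{i}\cap K_{j}$ such that
\begin{enumerate}[(A)]
\item $u_{t}$ commutes with $P_{a}(\alpha_{s})$ for all $a$ and all $s\neq t$,
\item $\Pi_{t}u_{t}\Pi_{t}=\lambda(a,b)\Pi_{t}$ on the image of $P_{a}(\alpha_{i})P_{b}(\alpha_{j})$.
\end{enumerate}
\end{lemma}
\begin{proof} Cutting $\Sigma_{g}$ along all of the $\alpha_{s}$ leaves a holed sphere. Hence there is an embedded arc from $\alpha_{i}$ to $\alpha_{j}$ whose interior crosses $\alpha_{t}$ once and meets no other $\alpha_{s}$. A regular neighbourhood of this arc together with $\alpha_{i}\cup\alpha_{j}$ is a pair of pants, bounded by copies of $\alpha_{i}$ and $\alpha_{j}$ and a third curve $\delta$. We attach the arc on those sides for which the labels $a,b$, rather than their duals, enter this pair of pants. Put
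$$u_{t}=T_{\delta}T_{\alpha_{i}}^{-1}T_{\alpha_{j}}^{-1}.$$
As $\delta$ is disjoint from $\alpha_{s}$ for $s\neq t$, property (A) holds and $u_{t}\in\Gamma_{0}$. By (T2) and the balancing identity, $u_{t}$ acts on the space of the pair of pants through $c_{b,a}c_{a,b}$. This is the identity if $a$ or $b$ is $\un$, so $u_{t}\in K_{i}\cap K_{j}$.

Adding a neighbourhood of $\alpha_{t}$ to the pair of pants gives a four-holed sphere. Its spaces are $\Hom(a\tn b,a'\tn b')$, where $\delta$ separates $a,b$ from $a',b'$, and $\alpha_{t}$ separates $a,a'$ from $b,b'$. The image of $\Pi_{t}$ is $\Hom(a,a')\tn\Hom(b,b')$, which is either zero or spanned by $\id_{a\tn b}$. In the trace inner product, the compression of $c_{b,a}c_{a,b}$ to this line is $\lambda(a,b)$.
\end{proof}

\begin{proposition}\label{PUpper} Fix $n\geq2$. Uniformly over the subsets $I\subseteq[k]$ of size $n$, we have
$$\|R_{I}v_{I}\|^{2}\leq z_{n}D^{-2n}+o(1)\quad\text{as } g\rightarrow\infty.$$
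\end{proposition}
\begin{proof} In \eqref{EvI}, the commuting tuples contribute a vector of squared norm $z_{n}D^{-2n}$. The number of other tuples does not depend on $g$, so it suffices to show that $\|R_{I}v_{x}\|\rightarrow0$ for each of them. Choose distinct $i,j\in I$ with $\lambda=\lambda(x_{i},x_{j})\neq1$, and let $u_{t}\in L_{I}$ be as in Lemma \ref{LBraid}.

If $|\lambda|=1$, then (B) gives $u_{t}v_{x}=\lambda v_{x}$, and so $R_{I}v_{x}=0$. Suppose that $|\lambda|<1$. For distinct indices $t_{1},\ldots,t_{r}>k$ and any choice of signs, we claim that
\begin{equation}\label{EWords}
|\langle u_{t_{1}}^{\pm1}\cdots u_{t_{r}}^{\pm1}v_{x},v_{x}\rangle|=|\lambda|^{r}.
\end{equation}
Indeed, by (A), both $v_{x}$ and $\xi=u_{t_{2}}^{\pm1}\cdots u_{t_{r}}^{\pm1}v_{x}$ lie in the image of $\Pi_{t_{1}}P_{x_{i}}(\alpha_{i})P_{x_{j}}(\alpha_{j})$. By (B) or its adjoint, the left side of \eqref{EWords} equals $|\lambda||\langle\xi,v_{x}\rangle|$, and the claim follows by induction.

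Let $m=\lfloor\sqrt{g-k}\rfloor$. Form $m$ products $w_{1},\ldots,w_{m}$, each of $m$ elements $u_{t}$, using no index twice. By \eqref{EWords}, we have $|\langle w_{p}v_{x},w_{q}v_{x}\rangle|=|\lambda|^{2m}$ for $p\neq q$. Since $R_{I}w_{p}=R_{I}$, we conclude that
$$\|R_{I}v_{x}\|^{2}\leq\Big\|\frac{1}{m}\sum_{p}w_{p}v_{x}\Big\|^{2}\leq\frac{1}{m}+|\lambda|^{2m}.\qedhere$$
\end{proof}

\subsection{Counting Orbits}\label{SOrb}
Let $\ct{L}$ be a finite invariant spanning set of lines. We regard $V_{g}$ as a subrepresentation of $U$ by Lemma \ref{LEmbed}, and define a probability measure on $\ct{L}$ by $\mu(F)=\|Q_{F}v\|^{2}$. For $2\leq n\leq k$, put
$$\eta=\frac{n^{2}\log|\ct{L}|}{(k-n+1)^{2}}.$$

\begin{lemma}\label{LPin} There are disjoint subsets $I,J\subseteq[k]$ with $|I|=n$, such that the $K_{J}$-orbits in $\ct{L}$ which are preserved by $L_{I}$ have total measure at least $1-\eta$.
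\end{lemma}
\begin{proof} Define $h(J)=\sum_{l\in\ct{L}}\mu(l)\log|K_{J}l|$. For distinct $i,j\in[k]\setminus J$, let $b(J,i,j)$ be the total measure of the $K_{J}$-orbits which are not preserved by $K_{i}\cap K_{j}$.

\textbf{\textit{Claim 1.}} $b(J,i,j)\leq h(J\cup\{i\})+h(J\cup\{j\})-h(J)-h(J\cup\{i,j\})$.

Consider the normal subgroups $M=K_{J}K_{i}$, $N=K_{J}K_{j}$ and $H=K_{J}(K_{i}\cap K_{j})$ of $\Gamma_{0}$, and note that $H\leq M\cap N$. Inside one $\Gamma_{0}$-orbit, all orbits of a given normal subgroup have the same size. Each $M$-orbit in $MNl$ meets $Nl$ in a non-empty $H$-invariant set, hence in at least $|Hl|$ points. Therefore
$$|MNl|\,|Hl|\leq|Ml|\,|Nl|.$$
Moreover $|Hl|\geq|K_{J}l|$, and $|Hl|\geq2|K_{J}l|$ if $K_{i}\cap K_{j}$ does not preserve $K_{J}l$. Taking logarithms and averaging over $l$ proves the claim.

Let $h_{r}$ be the average of $h(J)$ over the subsets of size $r$, and let $\Delta_{r}=2h_{r+1}-h_{r}-h_{r+2}$. By Claim 1, $\Delta_{r}$ is at least the average of $b(J,i,j)$ over all triples with $|J|=r$. In particular, $\Delta_{r}\geq0$.

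\textbf{\textit{Claim 2.}} There is an $r\leq k-n$ with $\Delta_{r}\leq2\log|\ct{L}|/(k-n+1)^{2}$.

Since $0=h_{0}\leq h_{1}\leq\dots\leq h_{k}\leq\log|\ct{L}|$, summation by parts gives
$$\sum_{r=0}^{k-2}(r+1)\Delta_{r}=h_{k-1}-(k-1)(h_{k}-h_{k-1})\leq\log|\ct{L}|.$$
The weights $r+1$ with $0\leq r\leq k-n$ add up to at least $(k-n+1)^{2}/2$, which proves the claim.

For this $r$, choose disjoint sets $J$ and $I$, of sizes $r$ and $n$, uniformly at random. The sum of $b(J,i,j)$ over the unordered pairs in $I$ has expectation at most $\binom{n}{2}\Delta_{r}\leq\eta$. Any choice for which this sum is at most $\eta$ has the required property.
\end{proof}

\begin{proposition}\label{PLower} There is a subset $I\subseteq[k]$ of size $n$ with $\|R_{I}v_{I}\|^{2}\geq D^{-n}-2\sqrt{\eta}$.
\end{proposition}
\begin{proof} Take $I$ and $J$ from Lemma \ref{LPin}. Let $F$ be the union of the $K_{J}$-orbits which are preserved by $L_{I}$ and have positive measure. Then $\|v-Q_{F}v\|\leq\sqrt{\eta}$.

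Let $O$ be one of these orbits. The projection $Q_{O}$ commutes with $K_{J}$ and with $L_{I}$, so $Q_{O}v$ is a non-zero vector fixed by both groups. The vector $Q_{O}v_{I}$ is fixed by $K_{J}$. By Lemma \ref{LEmbed}, it is a multiple of $Q_{O}v$, and is therefore fixed by $L_{I}$ as well. Summing over $O$, we obtain $R_{I}Q_{F}v_{I}=Q_{F}v_{I}$. Thus $\|Q_{F}v_{I}\|^{2}=\langle Q_{F}v_{I},v_{I}\rangle=\langle Q_{F}v_{I},R_{I}v_{I}\rangle$, and
\begin{equation}\label{EKey}
\|Q_{F}v_{I}\|\leq\|R_{I}v_{I}\|.
\end{equation}
The right side is the same in $U$ as in $V_{g}$, because $V_{g}$ is a subrepresentation.

Now put $F'=s_{I}F$. By Lemma \ref{LvI},
$$\|v_{I}-Q_{F'}v_{I}\|=\|v-Q_{F}v\|\leq\sqrt{\eta},\qquad\|Q_{F'}v\|=\|Q_{F}v_{I}\|.$$
Since $Q_{F}$ and $Q_{F'}$ commute, it follows that
\begin{align*}
D^{-n}=\langle v,v_{I}\rangle&\leq|\langle Q_{F}v,Q_{F'}v_{I}\rangle|+2\sqrt{\eta}\\
&=|\langle Q_{F'}v,Q_{F}v_{I}\rangle|+2\sqrt{\eta}\ \leq\ \|Q_{F}v_{I}\|^{2}+2\sqrt{\eta},
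\end{align*}
and \eqref{EKey} completes the proof.
\end{proof}

\begin{thm}\label{TGap} If $\ct{C}$ has no fusion subcategory with $\ct{E}=\ct{E}'$, then there is a constant $c>0$ such that $\ell_{g}\geq2^{cg^{2}}$ for all sufficiently large $g$.
\end{thm}
\begin{proof} By Lemma \ref{LCount}, we can fix $n\geq2$ with $z_{n}\leq D^{n}/2$. For large $g$, Proposition \ref{PUpper} gives $\|R_{I}v_{I}\|^{2}\leq\frac{3}{4}D^{-n}$ for all $I\subseteq[k]$ of size $n$. For any finite invariant spanning set $\ct{L}$, Proposition \ref{PLower} then forces $\sqrt{\eta}\geq D^{-n}/8$. In other words,
$$\log|\ct{L}|\geq\frac{(\lfloor g/2\rfloor-n+1)^{2}}{64\,n^{2}D^{2n}}.\qedhere$$
\end{proof}

The theorem applies to the semion category, which is pointed with $D=\sqrt{2}$. By Example \ref{EPointed}, the order $g^{2}$ can therefore not be improved.

\section{From Symmetric Subcategories to Monomial Bases}\label{SMon}
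In this section, we prove the converse by diagonalising the ribbon graphs labelled by a symmetric subcategory. We then deduce the classification.

Let $\Sigma^{\circ}$ be $\Sigma_{g}$ with an open disc removed, viewed as a disc with $2g$ bands. We recall its internal skein algebra from \cite{BBJ,GJS}. Let $\ct{E}\subseteq\ct{C}$ be a fusion subcategory and $X\in\ct{E}$. The $\ct{E}$-labelled ribbon graphs in $\Sigma^{\circ}\times[0,1]$ with one boundary leg $X$, modulo local relations, form the space $\Hom(X,A)$, where
$$A=\Big(\bigoplus_{a\in\Irr(\ct{E})}a^{*}\tn a\Big)^{\tn2g}.$$
The summand indexed by $(a_{1},\ldots,a_{2g})$ corresponds to graphs with a single strand $a_{i}$ on the $i$-th band. Stacking makes $A$ an algebra. Each tensor factor is a copy of the coend algebra of $\ct{E}$, and distinct factors are exchanged by composites of braidings. Stacking onto the handlebody makes
$$M=\Big(\bigoplus_{a\in\Irr(\ct{C})}a^{*}\tn a\Big)^{\tn g}$$
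an $A$-module in $\ct{C}$. Here $\Hom(X,M)$ is the space of $\Sigma_{g}$ with one marked point $X$ in the removed disc. In particular, $\Hom(\un,M)=V_{g}$.

\begin{proposition}\label{PMon} If $\ct{E}\subseteq\ct{C}$ is symmetric, then $V_{g}$ is an orthogonal sum of at most $(\dim\ct{E})^{2g}$ subspaces, which are permuted by $\Gamma$ and have dimension at most $(D/\dim\ct{E})^{2g}$.
\end{proposition}
\begin{proof} Write $\ct{E}=\Rep(G,z)$, so that $\dim\ct{E}=|G|$. Its coend algebra is the function algebra $\Fun(G)$, with the conjugation action. As $\ct{E}$ is symmetric, the exchange maps reduce to the symmetry, and $A=\Fun(G^{2g})$. For an orbit $\omega$ of $G$ on $G^{2g}$, let $e_{\omega}$ be its indicator function. The idempotents $e_{\omega}$ form a basis of $\Hom(\un,A)$, and they decompose $M$ into $\Fun(\omega)$-modules $M_{\omega}=e_{\omega}M$.

\textbf{\textit{Claim 1.}} $\dim M_{\omega}=(D/|G|)^{2g}\,|\omega|$.

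Let $y$ be a closed graph with simple band labels $a_{1},\ldots,a_{2g}$. Its categorical trace on $M$ is the sum, over $X\in\Irr(\ct{C})$, of $d_{X}$ times its trace on $\Hom(X,M)$. This is the invariant of $\Sigma_{g}\times S^{1}$, containing $y$ and a circle fibre coloured by $\sum_{X}d_{X}X$. Up to a constant, this colour performs surgery on the fibre. The result is the open book with page $\Sigma^{\circ}$ and trivial monodromy, with $y$ lying in a page. There, the co-core of the $i$-th band sweeps out a sphere which meets $y$ in the single strand $a_{i}$. Hence the trace vanishes unless every $a_{i}$ is $\un$.

The empty graph has trace $\dim M=D^{2g}$. The coefficient of the empty graph in a function on $G^{2g}$ is its mean value, which for $e_{\omega}$ is $|\omega|/|G|^{2g}$. The claim follows.

\textbf{\textit{Claim 2.}} The space $e_{\omega}V_{g}=\Hom(\un,M_{\omega})$ has dimension at most $(D/|G|)^{2g}$.

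The algebra $\Fun(\omega)$ is connected and separable. Hence it is a simple object, of dimension $|\omega|$ in $\ct{C}$, of its semisimple category of modules. By adjunction, $\dim\Hom(\un,M_{\omega})$ is its multiplicity in $M_{\omega}$, and Claim 1 gives the bound.

Finally, consider the operators on $V_{g}$ given by closed $\ct{E}$-labelled graphs in $\Sigma_{g}\times[0,1]$. They span an algebra which is normalised by $\Gamma$ and closed under adjoints. Any such graph can be moved off the removed disc, so the minimal idempotents of this algebra are the non-zero images of the $e_{\omega}$. They are therefore orthogonal projections, and $\Gamma$ permutes them.
\end{proof}

\begin{thm}\label{TMain} For a unitary modular category $\ct{C}$, the following are equivalent:
\begin{enumerate}[(I)]
\item $\ct{C}$ is a minimal modular extension of a symmetric fusion category.
\item For every $g$, the space $V_{g}$ has an orthonormal basis, of size at most $D^{2g}$, in which all mapping classes act by monomial matrices.
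\item $\ct{C}$ has a sign-free realisation in every genus $g$, with $\log|B|=O(g)$.
\item $\ct{C}$ has sign-free realisations along an infinite sequence of genera $g$, with $\log|B|=o(g^{2})$.
\end{enumerate}
\end{thm}
\begin{proof} $(I)\Rightarrow(II)$ is Proposition \ref{PMon} with $\dim\ct{E}=D$.

$(II)\Rightarrow(III)$ Let $B$ be the given basis, and let $t_{s}\in\Gamma$ represent $s$. Then each $|t_{s}|$ is a permutation matrix.

$(III)\Rightarrow(IV)$ is immediate.

$(IV)\Rightarrow(I)$ Lemma \ref{LLines} gives $\log\ell_{g}=o(g^{2})$ along the sequence. By Theorem \ref{TGap}, there is a fusion subcategory with $\ct{E}=\ct{E}'$.
\end{proof}

\begin{ex}\label{EYes} \normalfont Every twisted quantum double satisfies (I), with $\ct{E}=\Rep(G)$. So does each theory in Kitaev's sixteen-fold way \cite{Kit}, with $\ct{E}$ generated by the fermion. Condition (I) is preserved by products, so it holds for the doubled Ising theory. The latter has objects of dimension $\sqrt{2}$, and is not a twisted quantum double.
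\end{ex}

\begin{ex}\label{ENo} \normalfont Condition (I) forces $D$ to be an integer. Hence it fails for the Fibonacci theory, for $SU(2)$ at every positive level other than $2$, and for every Levin--Wen model whose input category has non-integer dimension, such as the doubled Fibonacci and Haagerup models. Integrality of $D$ is not sufficient. The pointed category on $(\mathbb{Z}/3)^{2}$ with twists $\exp(2\pi i(x^{2}+y^{2})/3)$ has $D=3$, but no non-trivial simple object in it centralises itself.
\end{ex}

\begin{rmk}\label{RScope} \normalfont Theorem \ref{TMain} classifies the sign problem in the sense of Definition \ref{DReal}. The obstruction assumes no locality, spectral gap or positivity. It does require the mapping class group action to be realised exactly in large genus, so it makes no claim about a Hamiltonian given only on the torus. Conversely, the realisations in (III) act on the ground space itself, and we do not claim that they come from local Hamiltonians. Their weights may also have non-trivial phases, so Example \ref{EYes} is consistent with the obstructions of \cite{Has,SGR,GSR}.
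\end{rmk}

\end{document}
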